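# Information Design and Full Implementation in Nonatomic Potential Games without Concavity or Dominance States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what information design can guarantee in a nonatomic Bayesian potential game when the designer does not choose the equilibrium. We assume neither concavity, nor supermodularity, nor dominance states. Call a compact convex set of flows a prep set if it contains a best response to every belief over itself and the state. Maximizers of the expected potential over prep sets are always equilibria. We show that, up to mixtures and an arbitrarily small error, the designer can eliminate all other equilibrium outcomes. This identifies her worst-equilibrium value for every potential game and every continuous objective. In generic games with at least two states, an outcome is virtually fully implementable if and only if it is coalitionally obedient and uses only actions that belong to every curb set. In these games the designer's problem reduces to one with a fixed finite set of signals.

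**Keywords:** adversarial equilibrium selection, curb sets, full implementation, information design, nonatomic games, potential games.

## 1 Introduction

A designer who chooses both the information structure and the equilibrium can reach the Bayes correlated equilibria (Bergemann and Morris, 2016). With a continuum of players, these become the Bayes correlated Wardrop equilibria (BCWE) of Koessler, Scarsini and Tomala (2025a). A designer who cannot choose the equilibrium needs full implementation, under which all equilibria yield the desired outcome.

Koessler, Scarsini and Tomala (2025b) showed that this requirement costs nothing when the game has a strictly concave potential. The reason is that the equilibrium outcome is then unique under every information structure. Their argument does not cover network effects, economies of scale, or other sources of multiplicity, which is where the choice of equilibrium matters most.

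In this paper, we study all nonatomic potential games. The class includes congestion games with arbitrary continuous costs, Cournot and public good games, and all games with two actions. We also drop the assumption on which contagion arguments normally rest, namely that some states make some actions dominant.

We first identify the equilibria that the designer has to live with (Theorem 4.1). For each prep set, a strategy that maximizes the expected potential among strategies with values in that set is an equilibrium. Conversely, every information structure can be replaced by one whose equilibrium outcomes are all close to mixtures of the outcomes of these maximizers. The designer's worst-equilibrium value is therefore the value she would have if only these maximizers could be played. The result requires no assumption beyond the existence of a potential.

We then turn to virtual full implementation, that is, full implementation up to an arbitrarily small error. Two conditions are necessary. The outcome must be supported on every prep set, and it must be coalitionally obedient, meaning that no joint rule for disobeying recommendations raises the expected potential. The conditions are sufficient when obedience is strict (Theorem 5.1). For a generic class of games, which we call regular, they are necessary and sufficient as they stand, and prep sets can be replaced by curb sets of actions (Theorem 5.5).

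The proof for regular games shows that the designer can manufacture the commitment types that dominance states usually supply. An action can be forced on some type in all equilibria if and only if it belongs to every curb set (Theorem 5.6). This holds even without a potential, and arbitrarily small payoff uncertainty can be enough. Finally, in regular potential games, the worst-equilibrium value can be found by giving each player one recommendation per curb set. It is computable when the data are polynomial (Theorem 6.1).

Our information structures are finite, but they are indirect and very large. Implementation is approximate, and Example 3.2 shows that this cannot be avoided. In games that are not regular, Theorem 5.1 leaves undecided the outcomes for which obedience holds only with ties.

### 1.1 Related Literature

Our model is that of Koessler, Scarsini and Tomala (2025b), which builds on Sandholm (2001) and Wu, Amin and Ozdaglar (2021). Adversarial selection in information design was studied by Mathevet, Perego and Taneva (2020) and by Li, Song and Zhao (2023), among others.

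The closest characterization is due to Morris, Oyama and Takahashi (2024), for binary-action supermodular games with dominance states. The notion of coalitional obedience comes from their work on potential games in that class. Farhadi and Chli (2026) treat binary-action network games with complementarities. Gossner and Veiel (2026) represent rationalizability hierarchies in general finite games, without characterizing the induced distributions of actions. We know of no earlier characterization that allows many actions, arbitrary externalities and no dominance states.

Potential maximizers play a central role in robustness to incomplete information (Ui, 2001), supermodular global games (Frankel, Morris and Pauzner, 2003), and perfect foresight dynamics (Hofbauer and Sorger, 1999). Our lattice resembles a global game with a geometric prior. Its analysis adapts the shift argument used for spatially coupled codes by Yedla, Jian, Nguyen and Pfister (2012). In that argument the boundary values are prescribed. Here they are chosen by the unknown equilibrium.

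Curb sets are due to Basu and Weibull (1991), and we use a convex version of the prep sets of Voorneveld (2004). Penta (2013) and Chen, Takahashi and Xiong (2022) relax the richness assumption of Weinstein and Yildiz (2007), for rationalizability and without a common prior. The pairwise merging in the proof of Theorem 5.6 is modeled on the criterion of Černý (1964) for synchronizing automata.

### 1.2 Organization of the Paper

Section 2 sets up the model and Section 3 gives two examples. Section 4 proves the selection theorem. Section 5 deals with full implementation, and Section 6 with optimal design in regular games. The Appendix lists the main symbols.

### 1.3 Notation

We write $\Delta(X)$ for the set of probability measures on $X$ and $\delta_a$ for a point mass. Distributions on finite sets are row vectors, and $\|\cdot\|$ is the $\ell_1$ norm. A *maximizer* of a vector $c\in\mathbb R^A$ is an action $a$ with $c_a=\max_b c_b$.

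## 2 The Model

There is a unit mass of players and a finite action set $A$. The set of flows is $Y=\Delta(A)$.

**Definition 2.1.** A *basic game* $\Gamma$ consists of $A$, a finite state set $\Theta$, a full-support prior $p$, and continuous payoffs $u=(u_a)_{a\in A}:Y\times\Theta\to\mathbb R^A$. It is a *potential game* if, for each $\theta$, there is a $C^1$ function $\Phi_\theta$ on a neighborhood of $Y$ whose gradient on $Y$ is $u(\cdot,\theta)$.

The *average game* has payoffs $\sum_\theta p(\theta)u(\cdot,\theta)$. A flow is a *Wardrop equilibrium* of it if every action used is optimal. We set

$$U=1+\max|u_a(y,\theta)|,\qquad H=\max|\Phi_\theta(y)|,\qquad \omega(h)=\max_{\theta,\ \|y-y'\|\le h}\|u(y,\theta)-u(y',\theta)\|_\infty .$$

An *outcome* is a map $\mu:\Theta\to\Delta(Y)$, and $\mathsf E_\mu$ is the expectation over $(y,\theta)$ under $p$ and $\mu$. The distance $d(\mu,\mu')$ is the $p$-average of the Wasserstein-1 distances between $\mu(\cdot\mid\theta)$ and $\mu'(\cdot\mid\theta)$. It is jointly convex, it is at most $2$, and it makes the set of outcomes compact.

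An *information structure* $\mathcal I$ divides the players into finitely many populations $k$ of sizes $\gamma^k>0$. It draws a profile $(t^k)_k$ from a finite product set, with a law that depends on the state, and all members of population $k$ observe $t^k$. A *Bayesian Wardrop equilibrium* (BWE) assigns a distribution over actions to each type of each population. Types of positive probability may use only actions that maximize their conditional expected payoff. We write $\mathsf{BWE}(\mathcal I)$ for the set of equilibrium outcomes.

**Definition 2.2.** An outcome $\mu$ is *virtually fully implementable* if, for every $\varepsilon>0$, some $\mathcal I$ satisfies $d(\mu',\mu)\le\varepsilon$ for all $\mu'\in\mathsf{BWE}(\mathcal I)$. For a continuous objective $\psi:Y\times\Theta\to\mathbb R$, the *worst-equilibrium value* is

$$V(\psi)=\sup_{\mathcal I}\ \min_{\mu\in\mathsf{BWE}(\mathcal I)}\mathsf E_\mu\psi .$$

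It is convenient to record only how many players receive each signal.

**Definition 2.3.** A *scheme* $J$ consists of a finite probability space $(X,P)$ of events, a state $\theta(x)$ for each event with $\theta(\cdot)$ distributed as $p$, a finite signal set $S$, and signal distributions $m_x\in\Delta(S)$.

A *strategy* is a map $\sigma:S\to Y$. It induces the flows $y_\sigma(x)=\sum_s m_x(s)\sigma(s)$ and an outcome $\mu_\sigma$. The *weight* of a signal $s$ and, when the weight is positive, its *interim payoff vector* are

$$w(s)=\sum_xP(x)m_x(s),\qquad v_\sigma(s)=\frac1{w(s)}\sum_xP(x)m_x(s)\,u(y_\sigma(x),\theta(x)).$$

An *equilibrium* is a strategy such that $\sigma(s)$ is supported on the maximizers of $v_\sigma(s)$ whenever $w(s)>0$. By Kakutani's theorem and continuity, equilibria form a nonempty compact set. When we run several schemes with given probabilities, signals with the same name are identified, and players observe only their signal.

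Every information structure is a scheme with the same equilibria: the signals are the pairs $(k,t^k)$, with masses $\gamma^k$. The converse holds approximately.

**Lemma 2.4.** *For every scheme $J$ and $\varepsilon>0$, there is an information structure each of whose BWE outcomes is within $\varepsilon$ of an equilibrium outcome of $J$.*

*Proof.* Delete the signals of zero weight. Take $N$ equal populations, draw $x$, and draw their types independently from $m_x$. In a BWE, let $\sigma^k:S\to Y$ be the behavior of population $k$, and let $\bar\sigma$ be the average of the $\sigma^k$.

Given $x$, the total flow has mean $y_{\bar\sigma}(x)$, and its expected distance from this mean is at most $|A|/\sqrt N$. Conditioning also on $t^k=s$ adds at most $2/N$. The posterior over $x$ of this type is $P(x)m_x(s)/w(s)$. So, uniformly as $N\to\infty$, its payoff vector is $v_{\bar\sigma}(s)+o(1)$ and the outcome is within $o(1)$ of $\mu_{\bar\sigma}$.

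Every action in the support of $\bar\sigma(s)$ is used by some population at $s$. Hence every limit point of the $\bar\sigma$ is an equilibrium of $J$. Compactness gives the result. ∎

Thus Definition 2.2 is unchanged if schemes replace information structures.

In a potential game, the *expected potential* is $\Phi_J(\sigma)=\sum_xP(x)\Phi_{\theta(x)}(y_\sigma(x))$. Its gradient with respect to $\sigma(s)$ is $w(s)v_\sigma(s)$. If $\|\sigma'(s)-\sigma(s)\|\le h$ for all $s$, then $|\Phi_J(\sigma')-\Phi_J(\sigma)|\le Uh$ and

$$\Big|\Phi_J(\sigma')-\Phi_J(\sigma)-\sum_s w(s)\,v_\sigma(s)\cdot(\sigma'(s)-\sigma(s))\Big|\le h\,\omega(h). \tag{2.1}$$

For compact $K\subseteq Y$, let $C(K)=\operatorname{conv}\{u(y,\theta):y\in K,\ \theta\in\Theta\}$. This is the set of expected payoff vectors under beliefs over $K\times\Theta$.

**Definition 2.5.** A nonempty compact convex set $K\subseteq Y$ is a *prep set* if $\max_{y\in K}c\cdot y=\max_a c_a$ for every $c\in C(K)$. A nonempty set $B\subseteq A$ is a *curb set* if it contains all maximizers of every $c\in C(\Delta(B))$.

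If $B$ is curb, then $\Delta(B)$ is prep. Let $K^\circ$ be the intersection of all prep sets and $B^\circ$ the intersection of all curb sets. Either may be empty. If $B^\circ$ is nonempty, it is curb.

**Definition 2.6.** An outcome $\mu$ of a potential game is *coalitionally obedient* if, for every stochastic matrix $Q$ on $A$,

$$\mathsf E_\mu\Phi_\theta(yQ)\le\mathsf E_\mu\Phi_\theta(y). \tag{2.2}$$

It is *strictly* so if, in addition, equality implies $yQ=y$ almost surely.

The matrix $Q$ tells the players who are recommended $a$ to play its row $Q_a$. The first-order conditions of (2.2) at the identity are $\mathsf E_\mu[y_a(u_a-u_b)]\ge0$ for all $a,b$, and these inequalities define a BCWE. They are equivalent to (2.2) when the potential is concave.

## 3 Examples

Both examples have two actions, $a$ and $b$, and no action is dominant in any state. Both games are regular in the sense of Definition 5.3, as one checks with any $q\ne p$.

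**Example 3.1 (Platform access with an uncertain outside option).** Take the platform game in Koessler, Scarsini and Tomala (2025b, Example 3.1) and make the outside option uncertain:

$$u_a=\theta,\qquad u_b=\min\{4y_b,\,4-4y_b\}.$$

The state takes two values in $(0,2)$ and has mean $\bar\theta$. Every public belief leaves three equilibria.

The curb sets are $\{a\}$ and $A$. By Theorem 5.5, the only candidate for virtual full implementation is the outcome in which nobody joins. It is coalitionally obedient if and only if $y_b=0$ maximizes the average potential. Relative to $y_b=0$, the other local maximum has height $1-\bar\theta+\bar\theta^2/8$.

So this outcome is virtually fully implementable if $\bar\theta\ge4-2\sqrt2$. Otherwise, no outcome is.

**Example 3.2 (Small uncertainty is enough).** Write $\zeta=2y_b-1$. Let the states $\pm\theta_0$ be equally likely, with $0<\theta_0<1/4$, and let

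$$u_a=0,\qquad u_b=\zeta-2\zeta^3+\theta,\qquad \Phi_\theta=\tfrac14(\zeta^2-\zeta^4)+\tfrac12\theta\zeta .$$

Every public belief again leaves three equilibria, one with $\zeta<-1/2$ and one with $\zeta>1/2$. However, $A$ is the only curb set. So every coalitionally obedient outcome is virtually fully implementable, however small $\theta_0$ is. This includes the constant outcome $\zeta=1/\sqrt2$, but not the BCWE $\zeta=0$. For $\theta_0=0$, each of the three equilibria is a prep set by itself, and no outcome is virtually fully implementable.

The outcome $\zeta=1/\sqrt2$ cannot be fully implemented exactly. Suppose all equilibria of some $J$ induced it. Maximizers of $\Phi_J$ are equilibria, so the maximum of $\Phi_J$ would be $1/16$. The constant strategy $\zeta=-1/\sqrt2$ also attains $1/16$, so it would be an equilibrium too.

## 4 Equilibrium Selection

Let $\Gamma$ be a potential game and $J$ a scheme with signal set $S$. For nonempty compact convex $K\subseteq Y$, let $\Phi_J^*(K)$ be the maximum of $\Phi_J$ on $K^S$. A strategy in $K^S$ that attains it is a *$K$-maximizer*. Define

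$$\mathsf M(J)=\{\mu_\sigma:\ \sigma\text{ is a $K$-maximizer for some prep set }K\}.$$

**Theorem 4.1.** *Let $\Gamma$ be a potential game and $J$ a scheme.*

1. *For every prep set $K$, every $K$-maximizer is an equilibrium of $J$.*
2. *For every $\varepsilon>0$, there is an information structure all of whose BWE outcomes are within $\varepsilon$ of the convex hull of $\mathsf M(J)$.*

*Consequently, for every continuous $\psi$,*

$$V(\psi)=\sup_J\ \min_{\mu\in\mathsf M(J)}\mathsf E_\mu\psi. \tag{4.1}$$

The proof of part 2 stacks many layers, each of which occasionally borrows signals from earlier layers. The designer does not know how the borrowed signals play, so she uses them in every possible arrangement. If their behaviors span a convex set $K$, the new layer must achieve nearly the best potential available in $K$. It must also contain near-best responses to all beliefs over $K$. The spanned sets increase along the layers, so most layers barely enlarge them. In those layers $K$ is nearly a prep set, and play is nearly a mixture of $K$-maximizers.

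We need two constructions. Let $T$ be a nonempty finite set of *old* signals. For $z\in\Delta(T)$, write $z\sigma=\sum_t z(t)\sigma(t)$.

A *block over $T$* is a scheme with signal set $T\cup S'$, where $S'$ is a set of *new* signals. Its *load* is the total weight of $T$. The *regret* of a strategy $\sigma$ in the block is

$$\sum_{s\in S'}w(s)\Big(\max_a v_\sigma(s)_a-v_\sigma(s)\cdot\sigma(s)\Big).$$

A *probe* is a block whose new signals hold prescribed beliefs. Take a finite set $Z\subset\Delta(T)$, finitely many beliefs $\beta_j\in\Delta(Z\times\Theta)$, and a small $\alpha>0$. Draw $z$ uniformly from $Z$ and, independently, $\theta$ from $p$. Give the new signal $s_j$ to a mass $\alpha\beta_j(z,\theta)/p(\theta)$ of players, and distribute the others over $T$ in the proportions $z$.

Then $s_j$ has weight $\alpha/|Z|$ and posterior $\beta_j$. As $\alpha\to0$, the flow in the event $(z,\theta)$ tends to $z\sigma$, uniformly in $\sigma$. Hence, also uniformly,

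$$v_\sigma(s_j)\to\sum_{z,\theta}\beta_j(z,\theta)\,u(z\sigma,\theta). \tag{4.2}$$

**Proposition 4.2.** *Fix $J$, $T$ and $\delta,\eta>0$. There are a block over $T$ with load at most $\eta$ and a number $\xi>0$ with the following property. Let $\sigma$ have regret at most $\xi$, and put $K=\operatorname{conv}\sigma(T)$ and $K'=\operatorname{conv}\sigma(T\cup S')$. Then:*

*(a) $\max_{y\in K'}c\cdot y\ge\max_a c_a-\delta$ for every $c\in C(K)$;*

*(b) there is a finitely supported random strategy $\tau$ of $J$, with values in $K'$, such that $\mathsf E\,\Phi_J(\tau)\ge\Phi_J^*(K)-\delta$ and $d(\mu_\sigma,\mathsf E\,\mu_\tau)\le\delta$.*

*Proof of Proposition 4.2.* Choose $\rho>0$ with $2\omega(\rho)+U\rho\le\delta/4$, and a finite $\rho$-dense set $Z\subset\Delta(T)$. Put $\kappa=\frac12\min\{1,\eta,\delta\}$. The block runs a probe with probability $\kappa$ and a lattice with probability $1-\kappa$. The two parts have disjoint sets of new signals.

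*The probe.* Let the $\beta_j$ form a $\rho$-dense subset of $\Delta(Z\times\Theta)$. Take $\alpha$ so small that the flow is always within $\rho$ of $z\sigma$.

Every $c\in C(K)$ is an average of vectors $u(z\sigma,\theta)$ with $z\in\Delta(T)$. Approximate each $z$ in $Z$, and then approximate the resulting belief by some $\beta_j$. This gives

$$\|v_\sigma(s_j)-c\|_\infty\le2\omega(\rho)+U\rho\le\delta/4.$$

If $\xi\le\delta\kappa\alpha/(2|Z|)$, then $\sigma(s_j)$ is within $\delta/2$ of optimal for $v_\sigma(s_j)$. It is therefore within $\delta$ of optimal for $c$, which proves (a).

*The lattice.* Let $z_1,\dots,z_L$ list all maps from $S$ to $Z$. They give strategies $\tau^i(s)=z_i(s)\sigma$ of $J$ with values in $K$. Since $Z$ is $\rho$-dense,

$$\max_i\Phi_J(\tau^i)\ge\Phi_J^*(K)-U\rho\ge\Phi_J^*(K)-\delta/4. \tag{4.3}$$

Take $\chi\in(0,1)$ and a positive integer $W$, both to be chosen, and put $\lambda=\chi/W$. Choose $N$ so large that

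$$\nu:=\frac{(1-\lambda)^{N+1}}{1-(1-\lambda)^{N+1}}\le\chi .$$

Then $g(j)=\lambda(1+\nu)(1-\lambda)^j$ is a probability distribution on $\{0,\dots,N\}$, with $g\le2\lambda$.

Draw an event $x$ of $J$ and, independently, a location $n\in\{0,\dots,N\}^L$ whose coordinates are independent with law $g$. Split the players who would receive $s$ in $J$ equally among the offsets $e\in\{0,\dots,W-1\}^L$, and call $k=n-e$ their *position*.

- If all coordinates of $k$ are nonnegative, they receive the new signal $(s,k)$.
- Otherwise, let $i$ be the first index with $k_i<0$. They receive old signals in the proportions $z_i(s)$.

Old signals occur only when some $n_j<W$, and

$$\Pr(n_j<W\text{ for some }j)\le2L\chi. \tag{4.4}$$

Define $\hat\sigma(s,k)=\sigma(s,k)$ in the first case and $\hat\sigma(s,k)=\tau^i(s)$ in the second. For $n\in\{-1,\dots,N\}^L$, put

$$\tau_n(s)=W^{-L}\sum_e\hat\sigma(s,n-e)\in K',\qquad F(n)=\Phi_J(\tau_n).$$

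The flow in the event $(x,n)$ is $y_{\tau_n}(x)$. So the lattice has outcome $\mathsf E\,\mu_{\tau_n}$, and the outcome of the block is within $2\kappa\le\delta$ of it.

It remains to bound $\mathsf E F(n)$. Fix $i$, let $\mathbf 1_i$ be the $i$-th unit vector, and put

$$D=\mathsf E\,[F(n-\mathbf 1_i)-F(n)].$$

**Claim 4.3.** $D/\lambda\ge\Phi_J(\tau^i)-\mathsf EF(n)-(4L+2)H\chi$.

*Proof of Claim 4.3.* For every function $\phi$ on $\{-1,\dots,N\}$, summation by parts gives

$$\sum_{j=0}^Ng(j)\,[\phi(j-1)-\phi(j)]=\lambda\Big(\phi(-1)-\sum_{j=0}^Ng(j)\phi(j)+\nu\,[\phi(-1)-\phi(N)]\Big).$$

Apply this to the $i$-th coordinate of $F$ and average over the other coordinates. The term containing $\nu$ is at least $-2H\chi$.

If $n_i=-1$ and $n_j\ge W$ for all $j\ne i$, then $i$ is the only negative coordinate of every position, so $\tau_n=\tau^i$. By (4.4), the average of $\phi(-1)$ is at least $\Phi_J(\tau^i)-4LH\chi$. ∎

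**Claim 4.4.** $D/\lambda\le2\xi/\lambda+8UL\chi+2\omega(2/W)/\chi$.

*Proof of Claim 4.4.* The positions averaged in $\tau_n$ and in $\tau_{n-\mathbf 1_i}$ coincide except for a fraction $1/W$. So $\|\tau_{n-\mathbf 1_i}(s)-\tau_n(s)\|\le2/W$. By (2.1),

$$D\le\mathsf E\Big[u\big(y_{\tau_n}(x),\theta(x)\big)\cdot\big(\hat\sigma(s,k-\mathbf 1_i)-\hat\sigma(s,k)\big)\Big]+\frac2W\,\omega\Big(\frac2W\Big),$$

where $s$ has law $m_x$, the offset $e$ is uniform, and $k=n-e$.

The terms with $k\ge0$ add up to the gain, within the lattice, that the new signals $(s,k)$ would obtain by switching unilaterally to $\hat\sigma(s,k-\mathbf 1_i)$. This gain is at most $\xi/(1-\kappa)\le2\xi$.

A term in which $k$ has a negative coordinate vanishes unless $k_i=0$. Indeed, if $k_i\neq0$, then $k$ and $k-\mathbf 1_i$ have the same set of negative coordinates. The remaining terms have $k_i=0$ and $k_j<0$ for some $j\ne i$. By independence and (4.4), they have probability at most $2\lambda\cdot2L\chi$, and each is at most $2U$.

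Dividing by $\lambda=\chi/W$ proves the claim. ∎

The two claims give, for every $i$,

$$\mathsf EF(n)\ge\Phi_J(\tau^i)-\big((4L+2)H+8UL\big)\chi-\frac{2\omega(2/W)}{\chi}-\frac{2\xi}\lambda .$$

Choose $\chi$ so that the first error term is at most $\delta/4$ and $2L\chi\le\eta/2$. Then choose $W$ so that the second is at most $\delta/4$, and choose $N$ as above. Finally choose $\xi$ so that the third is at most $\delta/4$ and the bound required by the probe holds.

Together with (4.3), this proves (b) with $\tau=\tau_n$. The load is at most $\kappa+2L\chi\le\eta$. ∎

*Proof of Theorem 4.1.* Let $K$ be prep, let $\sigma$ be a $K$-maximizer, and let $w(s)>0$. The first-order condition gives $v_\sigma(s)\cdot\sigma(s)=\max_{y\in K}v_\sigma(s)\cdot y$. Since $v_\sigma(s)\in C(K)$, the right side equals $\max_a v_\sigma(s)_a$. This proves part 1.

For part 2, consider the pairs $(K,\tau)$ with $K\subseteq Y$ nonempty, compact and convex, and $\tau\in K^S$. With the Hausdorff metric on sets, they form a compact space by Blaschke's selection theorem. On this space, define

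$$f(K,\tau)=\max_{c\in C(K)}\Big(\max_a c_a-\max_{y\in K}c\cdot y\Big)+\Phi_J^*(K)-\Phi_J(\tau).$$

The function $f$ is continuous and nonnegative. It vanishes exactly when $K$ is prep and $\tau$ is a $K$-maximizer. In particular, $\mathsf M(J)$ is compact.

By compactness, there is $f_0>0$ such that $f(K,\tau)\le f_0$ implies $d(\mu_\tau,\mathsf M(J))\le\varepsilon$. Since $d\le2$, every pair satisfies

$$d(\mu_\tau,\mathsf M(J))\le\varepsilon+2f(K,\tau)/f_0. \tag{4.5}$$

Choose $\delta\in(0,\varepsilon]$ with $2\delta+U\delta+2\omega(\delta)\le\varepsilon f_0/2$. Let $N_\delta$ be the largest size of a subset of $Y$ whose points are more than $\delta$ apart, and choose an integer $\Lambda\ge N_\delta/\varepsilon$.

Let $T_0$ consist of one signal. For $\ell=1,\dots,\Lambda$, apply Proposition 4.2 to $J$, $T_{\ell-1}$ and $\delta$. This gives a block with new signals $S_\ell$ and a tolerance $\xi_\ell$, and we set $T_\ell=T_{\ell-1}\cup S_\ell$. For $\ell\ge2$, require the load of block $\ell$ to be at most $\min_{j<\ell}\xi_j/(2U\Lambda)$. Let $J'$ run each block with probability $1/\Lambda$.

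Take any equilibrium $\sigma$ of $J'$. A signal in $S_\ell$ occurs only in block $\ell$ and, as an old signal, in later blocks. It has no profitable deviation in $J'$. So what it could gain in block $\ell$ is at most $2U$ times its total weight in later blocks. Summing over $S_\ell$, the regret of $\sigma$ in block $\ell$ is at most $2U$ times the sum of the later loads, hence at most $\xi_\ell$.

Put $K_\ell=\operatorname{conv}\sigma(T_\ell)$, so that $K_0\subseteq K_1\subseteq\cdots$. Call $\ell$ *bad* if $K_\ell$ contains a point at distance more than $\delta$ from $K_{\ell-1}$. Points chosen in this way for different bad indices are more than $\delta$ apart. Hence at most a fraction $\varepsilon$ of the indices are bad.

Suppose $\ell$ is not bad. Every vector of $C(K_\ell)$ is within $\omega(\delta)$ of $C(K_{\ell-1})$ in the sup norm. By (a), the first term of $f(K_\ell,\cdot)$ is at most $\delta+2\omega(\delta)$. Also $\Phi_J^*(K_\ell)\le\Phi_J^*(K_{\ell-1})+U\delta$. So the random strategy given by (b) satisfies

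$$\mathsf Ef(K_\ell,\tau)\le2\delta+U\delta+2\omega(\delta)\le\varepsilon f_0/2 .$$

By (4.5), (b) and the convexity of $d$, the outcome of block $\ell$ is within $3\varepsilon$ of $\operatorname{conv}\mathsf M(J)$.

Averaging over $\ell$, the outcome $\mu_\sigma$ is within $5\varepsilon$ of $\operatorname{conv}\mathsf M(J)$. Lemma 2.4 applied to $J'$ proves part 2, with $6\varepsilon$ in place of $\varepsilon$.

Finally, part 1 gives $\le$ in (4.1). Part 2 gives $\ge$, because $\mu\mapsto\mathsf E_\mu\psi$ is affine and uniformly continuous. ∎

## 5 Full Implementation

### 5.1 Arbitrary Potential Games

**Theorem 5.1.** *Let $\Gamma$ be a potential game.*

1. *Every virtually fully implementable outcome is coalitionally obedient and supported on $K^\circ$.*
2. *Every strictly coalitionally obedient outcome supported on $K^\circ$ is virtually fully implementable.*

A prep set need not contain the pure actions that the designer recommends. The next lemma shows that obedient flows can still be reproduced inside it.

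**Lemma 5.2.** *For every prep set $K$, there is a stochastic matrix $Q^K$ with rows in $K$ such that $yQ^K=y$ for all $y\in K^\circ$.*

*Proof.* Call two actions equivalent if their coordinates agree on all of $C(K)$. Consider the vectors $c\in C(K)$ at which no two inequivalent actions tie. They are dense in the convex set $C(K)$, because we have removed finitely many hyperplanes, none of which contains it.

For such a $c$, the maximizers form one equivalence class $E$. Since $K$ is prep, it meets $\Delta(E)$. Choose a point $y^E\in K\cap\Delta(E)$ for each class that arises, and let $K'$ be the convex hull of these points.

By density, $\max_{y\in K'}c\cdot y=\max_a c_a$ on $C(K)$, which contains $C(K')$. So $K'$ is prep and contains $K^\circ$. Give $Q^K$ the row $y^E$ at every action of such a class $E$, and arbitrary rows in $K$ elsewhere. It fixes every $y^E$, hence all of $K'$. ∎

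For a finitely supported outcome $\mu$, the *direct scheme* draws $(y,\theta)$ according to $p$ and $\mu$, and sends signal $a$ to a mass $y_a$ of players. Its strategies are stochastic matrices $Q$, which induce the flows $yQ$.

*Proof of Theorem 5.1.* For part 1, take schemes $J_n$ whose equilibrium outcomes converge uniformly to $\mu$. Let $\sigma_n$ be a $Y$-maximizer of $J_n$. For every $Q$, the strategy $s\mapsto\sigma_n(s)Q$ does not have higher expected potential. So $\mu_{\sigma_n}$ satisfies (2.2). By Theorem 4.1, $\sigma_n$ is an equilibrium, so $\mu_{\sigma_n}\to\mu$, and $\mu$ satisfies (2.2).

Similarly, for each prep set $K$, the outcomes of $K$-maximizers are supported on $K$ and converge to $\mu$. Thus $\mu$ is supported on $K$.

For part 2, take finitely supported outcomes $\mu_n\to\mu$ supported on $K^\circ$, with direct schemes $J_n$. Let $Q_n$ be a $K_n$-maximizer of $J_n$, for any prep sets $K_n$. Comparing it with $Q^{K_n}$ gives

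$$\mathsf E_{\mu_n}\Phi_\theta(yQ_n)\ge\mathsf E_{\mu_n}\Phi_\theta(y).$$

Every limit point $Q$ of $(Q_n)$ therefore attains equality in (2.2). By strictness, $yQ=y$ almost surely under $\mu$, so the outcomes of $Q_n$ converge to $\mu$. Hence $\mathsf M(J_n)$, and with it its convex hull, converges to $\{\mu\}$. Theorem 4.1 completes the proof. ∎

### 5.2 Regular Games

Call an action a *strict response to $B$* if it is the unique maximizer of some $c\in C(\Delta(B))$.

**Definition 5.3.** A basic game is *regular* if both of the following hold.

- **(R1)** There is $q\in\Delta(\Theta)$ such that $\sum_\theta q(\theta)u(y,\theta)$ has pairwise distinct coordinates whenever $y$ is a Wardrop equilibrium of the average game or is uniform on a nonempty subset of $A$.
- **(R2)** Every nonempty $B\subseteq A$ that contains all strict responses to $B$ is curb.

The next proposition shows that regularity is generic. The perturbation it uses preserves the existence of a potential.

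**Proposition 5.4.** *Suppose that $|\Theta|\ge2$ and $u$ is Lipschitz in $y$. The game with payoffs $u_a(y,\theta)+\lambda_{a\theta}$ is regular for all $\lambda$ in an open subset of $\mathbb R^{A\times\Theta}$ of full measure.*

*Proof.* Assume $|A|\ge2$, since otherwise there is nothing to prove. Fix $q\ne p$, and let $\lambda^p,\lambda^q\in\mathbb R^A$ be the averages of $\lambda$ under $p$ and $q$. The linear map $\lambda\mapsto(\lambda^p,\lambda^q)$ is onto.

Fix $B\subseteq A$ and $b\in B$. An equilibrium of the perturbed average game with support $B$ solves

$$\sum_\theta p(\theta)\,[u_a(y,\theta)-u_b(y,\theta)]=\lambda_b^p-\lambda_a^p,\qquad a\in B\setminus\{b\}.$$

The left side is a Lipschitz map from a bounded set of dimension $|B|-1$ to $\mathbb R^{|B|-1}$. By the area formula, almost every value has finitely many preimages. So, for almost every $\lambda^p$, condition (R1) concerns finitely many flows, and it then holds for almost every $\lambda^q$. The set of $\lambda$ for which (R1) holds with this $q$ is open, because equilibria are upper hemicontinuous. By Fubini's theorem it has full measure.

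For (R2), fix $B$ and $a$, and consider

$$\max_{c\in C(\Delta(B))}\Big(c_a-\max_{b\ne a}c_b\Big).$$

This number is continuous in $\lambda$ and increases one for one with a common shift of $(\lambda_{a\theta})_\theta$. So it is nonzero on an open set of full measure. When all these numbers are nonzero, every maximizer of a vector in $C(\Delta(B))$ is a strict response to $B$, which gives (R2). ∎

**Theorem 5.5.** *In a regular potential game, an outcome is virtually fully implementable if and only if it is coalitionally obedient and supported on $\Delta(B^\circ)$. In particular, if $A$ is the only curb set, then*

$$V(\psi)=\max\{\mathsf E_\mu\psi:\ \mu\text{ is coalitionally obedient}\}.$$

The constraints (2.2) are linear in $\mu$. When $A$ is the only curb set, the designer thus solves the usual information design program with (2.2) in place of obedience.

To prove Theorem 5.5, we must break ties in favor of obedience. This requires signals whose behavior the designer knows. The following result provides them and does not use a potential.

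**Theorem 5.6.** *Let $\Gamma$ be a regular game. There is a scheme with signals $(t_a)_{a\in B^\circ}$ of positive weight such that, in every equilibrium, $a$ is the unique best response at $t_a$. No scheme makes an action outside $B^\circ$ the unique best response at a given signal in all equilibria.*

We first create a signal that plays an unknown pure action $i$. Probes then create signals whose actions are known functions of $i$. The main step is to show that constant functions are reached.

*Proof of Theorem 5.6.* For each curb set $B$, an equilibrium of a scheme with actions restricted to $B$ remains an equilibrium without the restriction. This proves the last statement. For the first, assume $B^\circ\ne\emptyset$.

A *pattern* is a list of signals with an action for each. A strategy *displays* the pattern if each listed action is the unique best response at its signal.

**Claim 5.7.** *Let all signals of $J$ have positive weight, and suppose that every equilibrium of $J$ displays one of finitely many given patterns. Run $J$ with probability $1-\kappa$ and a fixed block over its signals with probability $\kappa$. For small $\kappa$, every strategy at which the signals of $J$ play best responses displays one of these patterns.*

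*Proof of Claim 5.7.* Otherwise, take counterexamples with $\kappa\to0$ whose restrictions to the signals of $J$ converge to some $\sigma$. The interim payoffs of these signals converge to their payoffs in $J$ under $\sigma$. So $\sigma$ is an equilibrium of $J$ and displays a pattern. The corresponding strict inequalities hold along the tail of the sequence, a contradiction. ∎

Let $R$ be a nonempty set of maps from $A$ to $A$. For $z\in\Delta(R)$ and $i\in A$, put $z^i=\sum_r z(r)\delta_{r(i)}$. For a finitely supported belief $\beta$ on $\Delta(R)\times\Theta$, put

$$c^i(\beta)=\sum_{z,\theta}\beta(z,\theta)\,u(z^i,\theta).$$

A map $r'$ is a *joint response* to $R$ if, for some $\beta$ and all $i$, the action $r'(i)$ is the unique maximizer of $c^i(\beta)$. Call $R$ *closed* if it contains all its joint responses. Let $\bar R$ be the closed set obtained from the identity map by adding joint responses one at a time.

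**Claim 5.8.** *Some scheme has signals $(t_r)_{r\in\bar R}$ such that every equilibrium displays, for some $i\in A$, the pattern $t_r\mapsto r(i)$.*

*Proof of Claim 5.8.* Start with the scheme that has a single signal and the states as events. Its equilibria are those of the average game. By (R1) and compactness, their payoff vectors under $q$ have coordinates that are uniformly separated.

Add, with small probability, a probe whose one new signal $t_{\mathrm{id}}$ has belief $q$ about the state. In every equilibrium, the old signal plays close to an equilibrium of the average game. By (4.2), $t_{\mathrm{id}}$ has a unique best response when $\alpha$ and the probability of the probe are small. This proves the statement for the set $\{\mathrm{id}\}$.

Suppose the statement holds for $R$, and let $r'$ be a joint response to $R$ with belief $\beta$. Identify each $r$ with $t_r$, and add a probe with one new signal $t_{r'}$ that has belief $\beta$. If the old signals play $r(i)$, its payoff vector is close to $c^i(\beta)$ by (4.2). For small $\alpha$, its unique best response is then $r'(i)$, whatever $i$ is. Claim 5.7 preserves the patterns of the old signals. So the statement holds for $R\cup\{r'\}$. ∎

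**Claim 5.9.** *For every $a\in B^\circ$, the constant map with value $a$ belongs to $\bar R$.*

*Proof of Claim 5.9.* Let $R\subseteq\bar R$ be a minimal nonempty closed set, and write $R(i)=\{r(i):r\in R\}$.

Fix $r\in R$, and let $\beta'$ be the belief under which $z=\delta_r$ and the state has law $q$. By (R1), each $c^i(\beta')$ has distinct coordinates. Mixing any belief $\beta$ with a small enough positive amount of $\beta'$ removes all ties and preserves all strict inequalities. Therefore:

> (∗) For every $\beta$, there is $r'\in R$ such that $r'(i)$ is the unique maximizer of $c^i(\beta)$ for every $i$ at which that maximizer is unique.

Every finitely supported belief on $\Delta(R(i))\times\Theta$ lifts to a belief on $\Delta(R)\times\Theta$. By (∗), $R(i)$ contains all strict responses to $R(i)$. By (R2) it is curb, so it contains $B^\circ$.

The set $\{r\in R:r(i)\in B^\circ\}$ is therefore nonempty. It is closed because $B^\circ$ is curb. By minimality, $R(i)=B^\circ$ for every $i$.

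Now fix $i$ and $j$. Form the directed graph on $B^\circ$ with an edge from $r(i)$ to $r(j)$ for each $r\in R$. Every vertex has an outgoing edge, so there is a simple cycle, possibly a loop. Choose one map for each edge of the cycle, and let $z$ be uniform on these maps. Then $z^i$ and $z^j$ both equal the uniform distribution on the vertices of the cycle.

Apply (R1) and (∗) to the belief that puts probability one on $z$ and gives the state the law $q$. We obtain $r'\in R$ with $r'(i)=r'(j)$.

The set $\{r\in R:r(i)=r(j)\}$ is thus nonempty. It is closed, because $c^i=c^j$ for beliefs over it. By minimality, it equals $R$. Since $i$ and $j$ were arbitrary, $R$ consists of constant maps, and their values fill $B^\circ$. ∎

Claims 5.8 and 5.9 prove Theorem 5.6. ∎

**Lemma 5.10.** *Let $K$ be a prep set of a regular potential game. Then $B(K)=\{a:\delta_a\in K\}$ is curb, and every $c\in C(K)$ has a maximizer in $B(K)$.*

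*Proof.* By Theorem 4.1 applied to the scheme with one signal, $K$ contains a Wardrop equilibrium of the average game. By (R1), $C(K)$ contains a vector with distinct coordinates. Such vectors are therefore dense in $C(K)$.

If $a$ is the unique maximizer of a vector in $C(K)$, then $\delta_a\in K$, because $K$ is prep. By density, every $c\in C(K)$ has a maximizer in $B(K)$, which is thus nonempty. Since $\Delta(B(K))\subseteq K$, the set $B(K)$ also contains all strict responses to itself. By (R2), it is curb. ∎

*Proof of Theorem 5.5.* Necessity follows from Theorem 5.1, since $\Delta(B)$ is prep for every curb set $B$.

For sufficiency, let $\mu$ be coalitionally obedient and supported on $\Delta(B^\circ)$. The strict responses to $B^\circ$ form a subset of $B^\circ$, which is nonempty by (R1). This subset contains all strict responses to itself, so it is curb and equals $B^\circ$. Hence each $a\in B^\circ$ is the unique best response to some finitely supported belief $\beta_a$ on $\Delta(B^\circ)\times\Theta$.

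Take the scheme of Theorem 5.6 and identify each $b\in B^\circ$ with its signal $t_b$. Add, with probability $\kappa$, a probe whose new signals are the recommendations $a\in B^\circ$, with beliefs $\beta_a$. Call the result $J^*$.

By (4.2), we can choose $\alpha$ and $\varepsilon_0>0$ so that, whenever each $t_b$ plays $b$, action $a$ is best at signal $a$ by a margin of at least $\varepsilon_0$. By Claim 5.7, we can then choose $\kappa$ so that each $t_b$ plays $b$ whenever the old signals play best responses. Both statements hold however the recommendations are played.

Fix $\eta\in(0,1)$, and take finitely supported outcomes $\mu_n\to\mu$ supported on $\Delta(B^\circ)$. Let $J_n$ run $J^*$ with probability $\eta$ and the direct scheme of $\mu_n$ with probability $1-\eta$. The two parts share the signals $a\in B^\circ$. Put

$$\varepsilon_n=\max_Q\big(\mathsf E_{\mu_n}\Phi_\theta(yQ)-\mathsf E_{\mu_n}\Phi_\theta(y)\big)\ge0 .$$

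The integrands are equicontinuous and $\mu$ satisfies (2.2), so $\varepsilon_n\to0$.

Let $\sigma$ be a $K$-maximizer of $J_n$ for a prep set $K$. It is an equilibrium, so each $t_b$ plays $b$. Write $Q_a=\sigma(a)$, and let $\sigma'$ replace $Q_a$ by $\delta_a$ for every $a\in B^\circ$. By Lemma 5.10, $\Delta(B^\circ)\subseteq K$, so $\sigma'$ takes values in $K$.

Along the segment from $\sigma$ to $\sigma'$, the derivative of $\Phi_{J^*}$ is at least $(\kappa\alpha\varepsilon_0/|Z|)\sum_{a\in B^\circ}(1-Q_{aa})$, where $Z$ is the set used by the probe. Hence

$$0\ge\Phi_{J_n}(\sigma')-\Phi_{J_n}(\sigma)\ge-\varepsilon_n+\eta\,\frac{\kappa\alpha\varepsilon_0}{|Z|}\sum_{a\in B^\circ}(1-Q_{aa}).$$

So $Q_a\to\delta_a$ as $n\to\infty$, uniformly over $K$ and $\sigma$. All outcomes in $\mathsf M(J_n)$ are therefore within $2\eta+o(1)$ of $\mu$. Since $\eta$ is arbitrary, Theorem 4.1 shows that $\mu$ is virtually fully implementable.

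In the formula for $V(\psi)$, the inequality $\ge$ now follows. The inequality $\le$ holds because every scheme has a $Y$-maximizer, which is an equilibrium with a coalitionally obedient outcome. ∎

## 6 Optimal Design in Regular Games

The value $V(\psi)$ is meaningful even when no outcome is virtually fully implementable. In a regular game it can be found with a fixed signal set. Let $\mathcal B$ be the family of curb sets, and put $S^*=\prod_{B\in\mathcal B}B$. A signal in $S^*$ recommends one action for each curb set in which play might settle.

**Theorem 6.1.** *In a regular potential game, for every continuous $\psi$,*

$$V(\psi)=\sup_{J\text{ with signal set }S^*}\ \ \min_{B\in\mathcal B}\ \ \min_{\sigma\text{ a }\Delta(B)\text{-maximizer}}\mathsf E_{\mu_\sigma}\psi . \tag{6.1}$$

*Suppose also that $p$ is rational, and that all $\Phi_\theta$ and $\psi(\cdot,\theta)$ are polynomials of degree at most $D$ with rational coefficients. Then the supremum may be restricted to schemes with at most $|\Theta|\binom{|S^*|+D}{D}$ events, and $V(\psi)$ is an algebraic number that is computable from the data.*

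*Proof.* We first show that only curb sets matter in the definition of $\mathsf M(J)$. Delete the signals of zero weight. Let $\sigma$ be a $K$-maximizer for a prep set $K$, and put $B=B(K)$, which is curb by Lemma 5.10.

On the compact set $C(\Delta(B))$, actions outside $B$ are suboptimal by a fixed margin. So there is a neighborhood of $\Delta(B)^S$ in which every equilibrium belongs to $\Delta(B)^S$.

Fix $t>0$ and an integer $n>t$, and put $h=t/n$. Starting from $\sigma_0=\sigma$, define

$$\sigma_{j+1}=(1-h)\sigma_j+h\tau_j,$$

where $\tau_j(s)\in\Delta(B)$ is a best response to $v_{\sigma_j}(s)$. Such a response exists by Lemma 5.10, because all the $\sigma_j$ lie in $K^S$. By (2.1), each step lowers $\Phi_J$ by at most $2h\,\omega(2h)$. Hence $\Phi_J(\sigma_n)\ge\Phi_J^*(K)-2t\,\omega(2t/n)$.

Letting $n\to\infty$ along a subsequence gives a $K$-maximizer $\sigma^t$ with

$$\sigma^t(s)_a=\exp(-t)\,\sigma(s)_a\qquad\text{for all }a\notin B.$$

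It is an equilibrium, and for large $t$ it lies in the neighborhood above. So $\sigma(s)_a=0$ for all $a\notin B$. Since $\Delta(B)\subseteq K$, the strategy $\sigma$ is a $\Delta(B)$-maximizer. Thus (4.1) is (6.1) with the supremum taken over all schemes.

Next, given $J$, choose a $\Delta(B)$-maximizer $\sigma^B$ for each $B\in\mathcal B$. Let $\tilde J$ have the same events as $J$, the signal set $S^*$, and the signal distributions

$$\tilde m_x(r)=\sum_s m_x(s)\prod_{B\in\mathcal B}\sigma^B(s)_{r_B}.$$

Every $\Delta(B)$-valued strategy of $\tilde J$ induces a $\Delta(B)$-valued strategy of $J$ with the same flows. The strategy $r\mapsto\delta_{r_B}$ induces $\sigma^B$. So the maxima over $\Delta(B)$ in the two schemes agree, and every $\Delta(B)$-maximizer of $\tilde J$ induces one of $J$. Hence $\mathsf M(\tilde J)\subseteq\mathsf M(J)$, which proves (6.1).

With polynomial data, $\Phi_J(\sigma)$ and $\mathsf E_{\mu_\sigma}\psi$ depend on $J$ only through the moments of $m_x$ of degree at most $D$, conditional on each state. By Carathéodory's theorem, these moments can be matched with $\binom{|S^*|+D}{D}$ events per state.

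The same theorem shows that being a curb set is a first-order property over the reals. So (6.1) defines $V(\psi)$ by a first-order formula with rational coefficients. The Tarski–Seidenberg theorem gives the last assertion. ∎

## Appendix: List of Symbols and Acronyms

| Symbol | Meaning |
|---|---|
| $A$, $Y$, $\Theta$, $p$ | actions, flows, states, prior |
| $u$, $\Phi_\theta$ | payoff vector and potential, Definition 2.1 |
| $U$, $H$, $\omega$ | bounds on $u$ and $\Phi_\theta$, modulus of continuity of $u$ |
| $\mu$, $d$ | outcome, distance between outcomes |
| $\mathcal I$, $J$ | information structure, scheme (Definition 2.3) |
| $w(s)$, $v_\sigma(s)$ | weight and interim payoff vector of signal $s$ |
| $C(K)$ | expected payoff vectors under beliefs over $K\times\Theta$ |
| $K^\circ$, $B^\circ$ | intersections of all prep sets and of all curb sets |
| $\Phi_J$, $\Phi_J^*(K)$ | expected potential and its maximum on $K^S$ |
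| $\mathsf M(J)$ | outcomes of the potential maximizers over prep sets |
| $V(\psi)$ | worst-equilibrium value, Definition 2.2 |
| BCWE | Bayes correlated Wardrop equilibrium |
| BWE | Bayesian Wardrop equilibrium |
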